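\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal O}
\newcommand{\bX}{\mathbf X}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\Ga}{\widehat{\mathbb G}_a}
\newcommand{\bv}{\mathbf v}
\newcommand{\bff}{\mathbf f}
\newcommand{\h}{^{\wedge}}
\newcommand{\ra}{\rightarrow}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\hot}{\widehat{\otimes}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\rank}{rank}
\newcommand{\step}[1]{\medskip{\it Step #1}.}

\begin{document}

\title[$p$-jets of abelian schemes]{The $p$-jet spaces of an abelian scheme:\\
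global functions and lifts of Frobenius in all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the global functions on all $p$-jet spaces of an abelian scheme. In each order they form a ring of restricted power series. In the limit they form a finite \'etale Galois extension, sometimes non-trivial, of the ring generated by the $\delta$-characters and their iterated $p$-derivatives. We also prove that, for $s\geq 2$, the $n$-th $p$-jet space of a smooth group scheme has a lift of Frobenius modulo $p^s$ if and only if the group scheme has one modulo $p^{n+s}$.
\end{abstract}

\maketitle

\section{Introduction and main results}

This paper answers, for every order $n$ and every abelian scheme $A$, two questions about the $p$-jet spaces $J^n(A)$ of \cite{char}: what their global functions are, and when they have a lift of Frobenius. Buium and Saha \cite{BS} treated the case of order one and dimension one. They showed that if an elliptic curve $E$ has no lift of Frobenius then $J^1(E)$ has only constant functions and has no lift of Frobenius either. Our results are Theorems \ref{functions} and \ref{lifts}; we first fix the notation needed to state them.

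As in \cite{BS}, $p$ is an odd prime and $R=\widehat{\bZ_p^{ur}}$. We write $k=R/pR$ and $K=R[1/p]$, we denote by $\phi$ the Frobenius automorphism of $R$, and we set $\delta x=(\phi(x)-x^p)/p$. For $X$ smooth over $R$, the elements of $\cO^n(X):=\cO(J^n(X))$ can be viewed as maps $X(R)\ra R$, called {\it $\delta$-functions of order $\leq n$}. Let $\cO^{\infty}(X)\h$ be the $p$-adic completion of $\bigcup_n\cO^n(X)$. If $X$ is a commutative group, the additive elements of $\cO^n(X)$ are the {\it $\delta$-characters} of order $\leq n$. They form an $R$-module $\bX^n(X)$, and $\bX^{\infty}(X)=\bigcup_n\bX^n(X)$ is a left module over the twisted polynomial ring $\Lambda=R[\phi]$.

Let $A$ be an abelian scheme over $R$ of relative dimension $g$, with universal vectorial extension
$$0\ra V\ra A^{\natural}\ra A\ra 0.$$
Set $D=\Lie(A^{\natural})$. This is the dual of $H^1_{dR}(A/R)$, and $V\subset D$ is its Hodge filtration. The Verschiebung of $A\otimes k$ induces a homomorphism $\bv:(A^{\natural})^{\phi}\ra A^{\natural}$ of $p$-adic completions. We show in section 3 that the formulas
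$$u(d)=\frac{1}{p}\,\bv(d^{\phi}),\qquad \Psi(x)=\frac{1}{p}\log\big(\bv(x^{\phi})-px\big)$$
define a $\phi$-linear bijection $u:V+pD\ra D$ (the divided Frobenius) and a surjective homomorphism $\Psi:A^{\natural}(R)\ra D$. Finally, let $\Gamma(A)$ be the quotient of the $p$-power torsion group $A(R)[p^{\infty}]$ by its maximal divisible subgroup.

\begin{theorem}\label{functions}
For every abelian scheme $A$ over $R$ and every $n\geq 1$ we have:

1) The map $F\mapsto F\circ\Psi$ is an isomorphism onto $\cO(J^n(A))$ from the ring of those $\delta$-functions of order $\leq n-1$ on $D\simeq R^{2g}$ that are invariant under translation by $(u-1)V$.

2) $\cO(J^n(A))\simeq R[t_1,\dots,t_{d_n}]\h$, where
$$d_n=\rank_R\bX^n(A)=(n-1)g+\dim_K(V_K\cap uV_K\cap\dots\cap u^nV_K).$$

3) $\bX^{\infty}(A)$ is $\Lambda$-free of rank $g$. If $\psi_1,\dots,\psi_g$ is a basis then the $\delta^i\psi_j$ topologically generate a completed polynomial ring in these variables, and
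$$R[\delta^i\psi_j\ ;\ i\geq 0,\ 1\leq j\leq g]\h\subset\cO^{\infty}(A)\h$$
is a finite \'etale Galois extension with group $\Gamma(A)$, acting by translations.

4) Two points of $A(R)$ are separated by some $\delta$-function if and only if their difference is not in $\bigcap_i p^iA(R)$.
\end{theorem}

The second theorem holds for all smooth groups, commutative or not. By a lift of Frobenius modulo $p^s$ on $X$ we mean an endomorphism of $X\otimes R/p^sR$ that reduces to the absolute Frobenius mod $p$. The words ``modulo $p^{\infty}$'' refer to the $p$-adic completion of $X$.

\begin{theorem}\label{lifts}
Let $G$ be a smooth group scheme of finite type over $R$, let $n\geq 0$, and let $2\leq s\leq\infty$. The following are equivalent:

1) $J^n(G)$ has a lift of Frobenius modulo $p^s$;

2) $G$ has a lift of Frobenius modulo $p^{n+s}$;

3) The largest abelian subvariety $B$ of $G\otimes k$ is ordinary, and its inclusion into $G\otimes k$ lifts, modulo $p^{n+s}$, to a morphism from the canonical lift of $B$ to $G$.

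In particular, if an abelian scheme $A$ is not a canonical lift then none of the spaces $J^n(A)$ has a lift of Frobenius.
\end{theorem}

For elliptic curves the Galois extension can be described in each order.

\begin{corollary}\label{elliptic}
Let $E$ be an elliptic curve over $R$ with no lift of Frobenius and let $\psi$ be a basis of $\bX^2(E)$. Set $m=0$ if $E$ has supersingular reduction, and $m=v_p(q-1)-1$ if $E$ has ordinary reduction and Serre--Tate parameter $q$. For $n\geq 1$:

1) $\cO(J^n(E))$ is a finite \'etale Galois extension of $R[\psi,\delta\psi,\dots,\delta^{n-2}\psi]\h$, with cyclic group of order $p^{\min(m,n-1)}$;

2) For $2\leq s\leq\infty$, $J^n(E)$ has a lift of Frobenius modulo $p^s$ if and only if $n+s\leq m+1$.
\end{corollary}

The case $n=1$, $s=\infty$ of this corollary is \cite[Theorem 1.1]{BS}.

\begin{remark}
Here is how these statements relate to earlier work.

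1) To our knowledge the rings $\cO(J^n(A))$, $n\geq 1$, had been determined only in the case of \cite{BS} and for canonical lifts, where $J^n(A)\ra\widehat{A}$ splits.

2) Much more is known about $\delta$-characters. They were constructed and counted by Buium \cite{char, book}, who also studied their kernels; assertion 4) of Theorem \ref{functions} is a counterpart, for all $\delta$-functions, of his ``theorem of the kernel''. Borger and Saha \cite{BoSa} attached an isocrystal to the $\delta$-characters, and this has recently been compared with crystalline cohomology by Gurney, Pandit and Saha \cite{GPS}, Pandit \cite{Pandit}, and Mishra and Saha \cite{MiSa}. What Theorem \ref{functions} says about $\delta$-characters alone overlaps with those papers. For instance the formula for $\rank\bX^1(A)$ corresponds, by duality, to \cite[Theorem 1.3]{Pandit}. The new point is the description of all functions, without inverting $p$.

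3) For abelian schemes the equivalence of 2) and 3) in Theorem \ref{lifts} is the classical characterization of canonical lifts; cf. \cite{MS} and its appendix, and \cite{BG}.

4) Our proofs borrow several ideas. The link between $J^1(A)$ and $A^{\natural}$ appears in \cite{BS, BoSa, Pandit}. The use of the image of multiplication by $p$ to control functions mod $p$ comes from \cite{BS}. The map $u-1:V\ra D$ is the two-term complex familiar from Fontaine--Laffaille theory and from \cite{BK}. The main new ingredient is an exact sequence for the jet spaces of $A^{\natural}$ (Proposition \ref{exact}).
\end{remark}

\begin{remark}
Over a differential field of characteristic zero the jet spaces of an abelian variety are vectorial extensions of it, so their rings of functions are generated by additive characters. By Theorem \ref{functions} the arithmetic analogue of this, with $p$-derivatives and $p$-adic limits allowed, holds exactly when $\Gamma(A)=0$. It already fails in order two for an elliptic curve with $1\neq q\equiv 1$ mod $p^2$. In that case $\cO(J^2(E))=R[h]\h$, where $h^p-h$ is a basis of $\bX^2(E)$; cf. Remark \ref{AS}. We also note that Theorem \ref{lifts} is false for $p=2$; cf. Remark \ref{two}.
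\end{remark}

\section{Background on $p$-jets and complements}

From now on smooth $R$-schemes are replaced by their $p$-adic completions. Smooth $p$-formal schemes are assumed quasi-compact and separated, and a {\it smooth group} is a group object among them. We set $X_s=X\otimes R/p^sR$, $X_{\infty}=X$, $\ov{X}=X_1$. A superscript $\phi$ denotes base change along $\phi$, and $\Fr:\ov{X}\ra\ov{X}^{(p)}$ is the relative Frobenius. Since $R=W(k)$, a lift of Frobenius modulo $p^s$ is the same as an $R$-morphism $X_s\ra X_s^{\phi}$ lifting $\Fr$. A finite free $R$-module and its vector group are denoted by the same letter. A {\it flat algebra} is a $p$-adically complete $R$-algebra without $p$-torsion.

We use two descriptions of $J^n(X)$; cf. \cite{char, book, BPS}. First, $J^n(X)(S)=X(W_{n+1}(S))$ for $p$-adically complete $S$, where $W_{n+1}$ denotes Witt vectors of length $n+1$. The ghost components give morphisms $w_i:J^n(X)\ra X^{\phi^i}$, $0\leq i\leq n$, with $w_i\equiv\Fr^i\circ w_0$ mod $p$. Second, if $X$ is affine with \'etale coordinates $T$ then $\cO(J^n(X))=\cO(X)[T',\dots,T^{(n)}]\h$, where $T^{(i)}=\delta^iT$ and $w_i^*T=\phi^i(T)$.

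\begin{remark}\label{facts}
We list the standard consequences that we need. Here $X,Y$ are smooth and $G$ is a smooth group.

1) If $S$ is flat, a point of $J^n(X)(S)$ is determined by its ghost components, and $J^1(X)(S)$ is the set of $(x,y)\in X(S)\times X^{\phi}(S)$ with $y\equiv\Fr(x)$ mod $p$.

2) The linear part of $\phi^i(T)$ is $p^iT^{(i)}$. So the ghost components identify $\Lie J^n(G)$ with $\bigoplus_{i=0}^np^i\Lie G^{\phi^i}$.

3) The kernel of $\ov{J^{n+1}(G)}\ra\ov{J^n(G)}$ is a vector group.

4) The ring $\cO(X)$ is a flat algebra and $\cO(X)/p\cO(X)\subset\cO(\ov{X})$.

5) A point $x\in X(R)$ gives the point of $J^n(X)(R)$ with ghost components $x^{\phi^i}$, and these points reduce onto all of $J^n(X)(k)=X(R/p^{n+1}R)$. So an element of $\cO^n(X)$ is divisible by $p$ if and only if its values on $X(R)$ are. In particular identities between $\delta$-functions can be checked on $X(R)$.

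6) Let $s\geq 1$. If $p^sS=0$ then $p^{n+s}W_{n+1}(S)=0$. Hence a morphism $f:Y_{n+s}\ra X_{n+s}$ induces $J^n(f):J^n(Y)_s\ra J^n(X)_s$.

7) Let $s\geq 1$. The last ghost component induces $W_{n+1}(S/p^sS)\ra S/p^{n+s}S$. Hence a morphism $f:Y_s\ra J^n(X)_s$ induces a morphism $Y_{n+s}\ra X^{\phi^n}_{n+s}$ that lifts $\Fr^n\circ w_0\circ\ov{f}$. For $n=1$ this identifies sections of $J^1(X)_s\ra X_s$ with lifts of Frobenius modulo $p^{s+1}$.

8) If $G$ is commutative and $S$ is flat then, $p$ being odd, the logarithm is an isomorphism from $\Ker(G(S)\ra G(S/pS))$ to $p\Lie G\otimes S$, functorial in $G$ and $S$. Its inverse is denoted by $\exp$.
\end{remark}

The next lemma extends \cite[Lemma 2.1]{BS}, which is the case $n=2$. Let $c:J^n(X)\ra J^{n-1}(J^1(X))$ be the canonical morphism. It sends a point with ghost components $(x_0,\dots,x_n)$ to the point with ghost components $((x_i,x_{i+1}))_{0\leq i<n}$.

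\begin{lemma}\label{iterate}
Let $n\geq 2$ and let $S$ be flat. Then $c$ identifies $J^n(X)(S)$ with the set of points of $J^{n-1}(J^1(X))(S)$ whose ghost components $((x_i,y_i))_{0\leq i<n}$ satisfy $y_i=x_{i+1}$ for $i\leq n-2$.
\end{lemma}

{\it Proof}. There are two morphisms $J^{n-1}(J^1(X))\ra J^{n-2}(J^1(X))$: the projection and $c\circ J^{n-1}(w_0)$. By Remark \ref{facts}, 1), the conditions $y_i=x_{i+1}$ say that they agree on the given point. Locally $J^{n-1}(J^1(X))$ has coordinates $\delta_1^iT,\delta_1^iT'$, $i\leq n-1$, where $\delta_1$ is the universal $p$-derivation on the jets of $J^1(X)$. The equalizer of the two morphisms is given by $\delta_1^iT'=\delta_1^{i+1}T$, $i\leq n-2$, and so it is $J^n(X)$. \qed

\begin{lemma}\label{kunneth}
For smooth $X,Y$ we have $\cO(X\times Y)=\cO(X)\hot\cO(Y)$. If $G\ra H$ is a smooth surjective homomorphism of smooth groups with kernel $Z$ then $\cO(H)$ is the ring of $Z$-invariants of $\cO(G)$; if moreover $\cO(Z)=R$ then $\cO(H)=\cO(G)$.
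\end{lemma}

{\it Proof}. A flat algebra has a topological basis over $R$, obtained by lifting a basis mod $p$. Expanding in such a basis, and using a finite affine cover of $X$, we get $H^0(X,\cO_X\hot M)=\cO(X)\hot M$ for every flat algebra $M$. This gives the first formula for affine $Y$. Applying the same fact on $Y$, with $M=\cO(X)$, gives it in general. The second statement is faithfully flat descent modulo each power of $p$. If $\cO(Z)=R$ then $\cO(G\times Z)=\cO(G)$, so every function on $G$ is invariant. \qed

\begin{proposition}\label{polynomial}
Let $G$ be a commutative smooth group such that $\ov{G}$ is an extension of an abelian variety by a smooth connected unipotent group. Then $\cO(G)\simeq R[t_1,\dots,t_d]\h$ with $d=\rank_R\Hom(G,\Ga)$.
\end{proposition}

{\it Proof}. Let $p^N$, $N\geq 1$, kill the unipotent subgroup. Then $p^N\ov{G}$ is an abelian variety and $U=\ov{G}/p^N\ov{G}$ is a quotient of the unipotent subgroup. We have $\cO(\ov{G})=\cO(U)$. By Lemma \ref{kunneth} the group law maps $\cO(G)$ to $\cO(G)\hot\cO(G)$. So $\cO(G)/p\cO(G)$ is a Hopf subalgebra of $\cO(U)$, and hence it is the ring of functions of an algebraic quotient group $U'$ of $U$ \cite[Ch. 14]{Wat}. As $U'$ is smooth, connected and unipotent, it is isomorphic as a variety to some ${\mathbb A}^d$. Lifting the coordinates and using Remark \ref{facts}, 4), we get $\cO(G)\simeq R[t_1,\dots,t_d]\h$.

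Thus $H=\Spf\cO(G)$ is a smooth group of dimension $d$ with $\Hom(H,\Ga)=\Hom(G,\Ga)$. A homomorphism $H\ra\Ga$ is determined by its differential at the origin, so this module has rank $\leq d$. On the other hand $[p^N]:H\ra H$ is trivial mod $p$. So $p^{-1}\log\circ[p^N]$ is a homomorphism from $H$ to the vector group $\Lie H$, with differential $p^{N-1}$. Its $d$ components are linearly independent. \qed

\section{The $p$-jets of the universal vectorial extension}

In this section $G=A^{\natural}$. We use two facts from \cite[Ch. I, \S 1 and Ch. II, \S 1]{MM}. The first is the universal property: push-out gives an isomorphism $\Hom_R(V,R)\simeq H^1(A,\cO)$, and likewise over $k$. So a homomorphism of abelian varieties lifts uniquely to a homomorphism of their universal extensions that is linear on the vector parts. The second is the crystalline property, which applies because the divided powers on $pR$ are topologically nilpotent. For abelian schemes $A,A'$ over $R$, a homomorphism $\ov{A}\ra\ov{A'}$ induces a canonical homomorphism $A^{\natural}\ra A'^{\natural}$ of $p$-formal groups, lifting the one given by the universal property mod $p$. This construction respects composition, and it gives the usual map when the homomorphism lifts to $A\ra A'$.

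The Frobenius and Verschiebung of $\ov{A}$ therefore give
$$\bff:G\ra G^{\phi},\qquad\bv:G^{\phi}\ra G,\qquad\bv\bff=p,\qquad\bff\bv=p.$$
We use the same letters for their differentials and their twists by powers of $\phi$.

\begin{lemma}\label{constant}
$\cO(G)=R$.
\end{lemma}

{\it Proof}. By Proposition \ref{polynomial} it suffices to show that every homomorphism $\chi:G\ra\Ga$ is zero. Its restriction $\lambda$ to $V$ is an additive power series over $R$, hence is linear. Since $\lambda$ extends to $G$, the push-out of $G$ along $\lambda$ splits. As $H^1(A,\cO)$ is unchanged by completion, $\lambda=0$. So $\chi$ factors through $A$ and is zero. \qed

\begin{lemma}\label{modp}
1) The reduction $\ov{\bv}$ is the Verschiebung of the group $\ov{G}$. In particular $\ov{\bv}\circ\Fr=p$ and $\Fr\circ\ov{\bv}=p$.

2) $\ov{\bv}$ is the projection $\ov{G}^{(p)}\ra\ov{A}^{(p)}$ followed by a closed immersion $j:\ov{A}^{(p)}\ra\ov{G}$.

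3) The kernel of $\Fr-\ov{\bff}:\ov{G}\ra\ov{G}^{(p)}$ is the image of $j$.
\end{lemma}

{\it Proof}. The Verschiebung of $\ov{G}$ lies over that of $\ov{A}$ and is zero, hence linear, on the vector part. This gives 1) and the factorization in 2). Set $A'=\ov{A}^{(p)}/\Ker j$. The extension $\ov{G}$ splits after pull-back along the isogeny $A'\ra\ov{A}$, so this isogeny induces zero on $H^1(\cO)$. Its dual then has zero differential, hence degree $\geq p^g$. Since the Verschiebung of $\ov{A}$ has degree $p^g$, the group scheme $\Ker j$ is trivial.

The map $\Fr-\ov{\bff}$ has values in the affine group $\ov{V}^{(p)}$, so it kills the image of $j$. On $\ov{V}$ it is the Frobenius minus a linear map, so its kernel there is finite of order $p^g$. This is also the order of $\ov{V}\cap j(\ov{A}^{(p)})$, which is isomorphic to the kernel of the Verschiebung of $\ov{A}$. Since $\ov{G}=\ov{V}+j(\ov{A}^{(p)})$ we get 3). \qed

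\medskip

By Lemma \ref{modp}, 2), an element $d\in D$ satisfies $\bv(d^{\phi})\in pD$ if and only if $d\in V+pD$. Also $\bv$ is injective on $D^{\phi}$ and its image contains $pD$. So $u(d)=p^{-1}\bv(d^{\phi})$ is a $\phi$-linear bijection $V+pD\ra D$. The restriction of $\bv$ to the vector group $V^{\phi}$ is trivial mod $p$, and its logarithm is additive, hence linear. Therefore
\begin{equation}\label{vexp}
\bv\big((v+\exp(pd))^{\phi}\big)=\exp\big(p\,u(v+pd)\big),\qquad v\in V,\ d\in D.
\end{equation}
By Lemma \ref{modp}, 1), the homomorphism $\bv w_1-pw_0:J^1(G)\ra G$ is trivial mod $p$. So we obtain a homomorphism
$$\Psi=p^{-1}\log(\bv w_1-pw_0):J^1(G)\ra D.$$
It induces the map $G(R)\ra D$ of the introduction, and \eqref{vexp} gives
\begin{equation}\label{psiexp}
\Psi(v+\exp(pd))=(u-1)(v+pd).
\end{equation}
For $n\geq 1$ set $\Psi_n=J^{n-1}(\Psi)\circ c:J^n(G)\ra J^{n-1}(D)$. In coordinates this is $(\Psi,\delta\Psi,\dots,\delta^{n-1}\Psi)$, and its ghost components are $p^{-1}\log(\bv w_{i+1}-pw_i)$, $0\leq i<n$.

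\begin{proposition}\label{exact}
The homomorphism $\Psi_n$ is smooth and surjective, and there is an exact sequence
$$0\ra G^{\phi^n}\ra J^n(G)\stackrel{\Psi_n}{\longrightarrow}J^{n-1}(D)\ra 0.$$
Consequently $F\mapsto F\circ\Psi$ is an isomorphism $\cO^{n-1}(D)\simeq\cO^n(G)$.
\end{proposition}

{\it Proof}. The last sentence follows from the rest by Lemmas \ref{kunneth} and \ref{constant}.

\step{1} By Remark \ref{facts}, 2), the differential of $\Psi_n$ is
$$\bigoplus_{i=0}^np^iD^{\phi^i}\ra\bigoplus_{i=0}^{n-1}p^iD^{\phi^i},\qquad(x_i)\mapsto(p^{-1}\bv x_{i+1}-x_i).$$
It is surjective, as one sees by taking $x_n=0$ and solving downwards. So $\Psi_n$ is smooth, and it is surjective because its target is connected. Its kernel $Z^n$ is a smooth group. For flat $S$, the group $Z^n(S)$ consists of the points whose ghost components satisfy $\bv x_{i+1}=px_i$ for $0\leq i<n$.

\step{2} By Lemma \ref{modp}, 1), and Remark \ref{facts}, 1), the formula $z\mapsto(\bv z,pz)$ defines a homomorphism $\epsilon:G^{\phi}\ra Z^1$. By Step 1 it is bijective on Lie algebras, hence \'etale. We claim that it is bijective on $R$-points. By Hensel's lemma it is then bijective on $k$-points, and so it is an isomorphism.

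First, $\bv$ is injective on $G^{\phi}(R)$. Indeed if $\bv z=0$ then $z=(v+\exp(pd))^{\phi}$ for some $v\in V$, $d\in D$, by Lemma \ref{modp}, 2). By \eqref{vexp} we have $v+pd=0$ in $D$. So $d\in V$ and $z=0$. In particular $\epsilon$ is injective on $R$-points.

Now let $(x,y)\in Z^1(R)$. Then $\bv y=px=\bv\bff x$, so $y=\bff x$. Since $y\equiv\Fr(x)$ mod $p$, Lemma \ref{modp} shows that $x$ is congruent mod $p$ to a point of $\bv(G^{\phi}(R))$. By \eqref{vexp} and the surjectivity of $u$, the group $\bv(G^{\phi}(R))$ contains $\exp(pD)$. So $x=\bv z$ for some $z$, and $y=\bff\bv z=pz$. This proves the claim.

\step{3} Let $n\geq 2$. The functor $J^{n-1}$ preserves kernels, so $\epsilon$ identifies $\Ker J^{n-1}(\Psi)$ with $J^{n-1}(G^{\phi})$. A point of the latter with ghost components $(z_i)$ goes to the point with ghost components $((\bv z_i,pz_i))$. By Lemma \ref{iterate}, for flat $S$ the group $Z^n(S)$ consists of the points of $J^{n-1}(G^{\phi})(S)$ with $pz_i=\bv z_{i+1}$ for $i\leq n-2$. This is $(Z^{n-1})^{\phi}(S)$. Both groups are smooth, so $Z^n\simeq(Z^{n-1})^{\phi}$. By induction $Z^n\simeq G^{\phi^n}$. \qed

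\begin{lemma}\label{points}
The map $\Psi:G(R)\ra D$ is surjective and its kernel is $p$-divisible.
\end{lemma}

{\it Proof}. By \eqref{psiexp} the image contains $(1-u^{-1})D$. Here $u^{-1}$ is a $\phi^{-1}$-linear endomorphism of $D$. The space $D/pD$ is the sum of a part on which $u^{-1}$ is nilpotent and a part on which it is bijective, and the latter has a basis of fixed vectors because $k$ is algebraically closed. So $1-u^{-1}$ is surjective mod $p$, hence surjective.

Suppose $\Psi(x)=0$. By Step 2 above, $(x,x^{\phi})=(\bv(x_1^{\phi}),px_1^{\phi})$ for some $x_1\in G(R)$. Then $x=px_1$ and $\bv(x_1^{\phi})=px_1$, so $\Psi(x_1)=0$. \qed

\section{Invariant $\delta$-functions on vector groups}

The $\delta$-characters of order $\leq\ell$ on $R^b$ are the maps $\sum_{i\leq\ell}\lambda_i\phi^i$, where the $\lambda_i$ are uniquely determined rows with entries in $R$. Indeed, over $K$ the ghost components are formal coordinates in which the group law is additive, so a $\delta$-character has this form with entries in $K$. Setting $x'=x''=\dots=0$ gives $\sum\lambda_ix^{p^i}$, which shows integrality and uniqueness.

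Let $\alpha$ be a $b\times a$ matrix over $\Lambda$, viewed as a map $R^a\ra R^b$. Let $\cO^{\ell}(\alpha)$ be the ring of $\delta$-functions of order $\leq\ell$ on $R^b$ that are invariant under translation by $\alpha(R^a)$, and let $\cO(\alpha)$ be the completion of $\bigcup_{\ell}\cO^{\ell}(\alpha)$. These are flat algebras. Set
$$\bX(\alpha)=\{\xi\in\Lambda^{1\times b}\ ;\ \xi\alpha=0\},\qquad C(\alpha)=\Lambda^{1\times a}/\Lambda^{1\times b}\alpha,\qquad Q(\alpha)=R^b/\alpha(R^a),$$
and let $\Gamma(\alpha)$ be the torsion subgroup of the $\bZ_p$-module $Q(\alpha)$. The first lemma is proved by the argument of Seshadri \cite{Sesh}, carried over to $\Lambda$.

\begin{lemma}\label{free}
The left $\Lambda$-module $\bX(\alpha)$ is free of finite rank.
\end{lemma}

{\it Proof}. The ring $\Lambda$ is Noetherian, $p$ is central, and $K[\phi]$ and $k[\phi]$ are Euclidean on both sides. Set $M=\bX(\alpha)$. Then $M[1/p]$ is free over $K[\phi]$, and $M/pM\subset k[\phi]^{1\times b}$ is torsion free. Choose a free submodule $L\subset M$ that is maximal among those with $L[1/p]=M[1/p]$. If $L\neq M$ then the kernel of $L/pL\ra M/pM$ contains a non-zero vector. Elementary matrices over $k[\phi]$ lift to $\Lambda$. So by Euclid's algorithm we can choose a basis $e_1,e_2,\dots$ of $L$ in which this vector is a multiple of $e_1$. Since $M/pM$ is torsion free, $e_1\in pM$. Replacing $e_1$ by $e_1/p$ contradicts maximality. \qed

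\medskip

Below, {\it Galois} means finite \'etale Galois; in particular a Galois homomorphism of rings is injective. Let $S\ra S'$ be a homomorphism of flat algebras and let a finite group act on $S'$ over $S$. Then $S\ra S'$ is Galois with this group as soon as it is so mod $p$. Indeed the Galois extension mod $p$ lifts to a Galois extension $S''$ of $S$. By \'etaleness $S''$ maps equivariantly to $S'$, and this map is bijective because it is bijective mod $p$.

For $m\geq 0$ consider
$$\alpha_m:R\ra R^2,\quad v\mapsto(\phi(v)-v,\,p^mv),\qquad\qquad\beta(x,y)=\phi(y)-y-p^mx.$$

\begin{lemma}\label{model}
1) $\bX(\alpha_m)=\Lambda\beta$. The group $\Gamma(\alpha_m)$ is the kernel of $\beta$ on $Q(\alpha_m)$; it is cyclic of order $p^m$, generated by $(0,1)$.

2) For $\ell\geq 0$ the ring $\cO^{\ell}(\alpha_m)$ is Galois over the completed polynomial ring $R[\beta,\delta\beta,\dots,\delta^{\ell-1}\beta]\h$. The group is cyclic of order $p^{\min(m,\ell)}$, generated by translation by $(0,1)$.
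\end{lemma}

{\it Proof}. If $\xi_1(\phi-1)+p^m\xi_2=0$ then $p^m$ divides $\xi_1$, because $k[\phi]$ is a domain. So $(\xi_1,\xi_2)\in\Lambda\beta$. The map $(x,y)\mapsto y$ mod $p^m$ sends $\Ker\beta$ onto $\bZ/p^m\bZ$ with kernel $\alpha_m(R)$, and $R^2/\Ker\beta$ is torsion free. This proves 1).

Consider the homomorphism $J^{\ell}(\Ga^2)\ra J^{\ell-1}(\Ga)$ defined by $\beta$, where $J^{-1}$ is the trivial group. In ghost coordinates its differential is $(x_i,y_i)\mapsto(y_{i+1}-y_i-p^mx_i)$, which is surjective. So the homomorphism is smooth and surjective, and its kernel $Z$ is smooth of dimension $\ell+2$. We have
$$Z(k)=\{(x,y)\in(R/p^{\ell+1}R)^2\ ;\ \beta(x,y)\equiv 0\bmod p^{\ell}\}.$$
Let $e=\min(m,\ell)$. The algebraic homomorphism $(x,y)\mapsto y$ mod $p^e$ sends $Z(k)$ onto $\bZ/p^e\bZ$. Its kernel consists of the points $(\phi(v)-v+p^{\ell-e}w,\,p^ev)$ with $v,w\in R$. This is the image of the connected variety $\ov{J^{\ell+1}(\Ga^2)}$ under a morphism. So, if $Z^0$ is the identity component, $Z/Z^0=\bZ/p^e\bZ$, generated by $(0,1)$. It follows that $J^{\ell}(\Ga^2)/Z^0$ is a $\bZ/p^e\bZ$-torsor over $J^{\ell-1}(\Ga)$. Its functions are the $Z^0$-invariant functions on $J^{\ell}(\Ga^2)$, and it remains to see that these are the elements of $\cO^{\ell}(\alpha_m)$.

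Now $\alpha_m$ defines a homomorphism $J^{\ell+1}(\Ga)\ra Z^0$. By Remark \ref{facts}, 5), $\cO^{\ell}(\alpha_m)$ is the ring of invariants of $J^{\ell+1}(\Ga)$. The differential $(v_i)\mapsto(v_{i+1}-v_i,\,p^mv_i)$ is injective and both groups have dimension $\ell+2$. So this homomorphism induces an isomorphism between the rings of formal power series over $K$ at the origins. If $F\in\cO^{\ell}(\alpha_m)$, the function $F(z+z')-F(z)$ on $J^{\ell}(\Ga^2)\times Z^0$ therefore has zero expansion at the origin. This formal scheme is smooth and connected, so the function is zero. \qed

\begin{proposition}\label{galois}
Assume that $C(\alpha)$ is finitely generated over $R$ and that $\phi$ acts bijectively on it. Let $\xi_1,\dots,\xi_r$ be a basis of $\bX(\alpha)$. Then $\Gamma(\alpha)$ is finite and equal to the common kernel of the $\xi_j$ on $Q(\alpha)$, and the homomorphism
$$R[y_j^{(i)}\ ;\ i\geq 0,\ 1\leq j\leq r]\h\ra\cO(\alpha),\qquad y_j^{(i)}\mapsto\delta^i\xi_j,$$
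is Galois with group $\Gamma(\alpha)$, acting by translations.
\end{proposition}

{\it Proof}. Call a matrix {\it good} if the conclusion holds for it. This does not depend on the basis, because $GL_r(\Lambda)$ acts by automorphisms on the ring of all $\delta$-functions on $R^r$. For the same reason goodness is preserved by multiplying $\alpha$ on either side by an invertible matrix over $\Lambda$.

\step{1} The $1\times 1$ matrices $1$ and $\phi-1$ are good, because they are surjective on $R$. The zero map $0_t:0\ra R^t$ is clearly good. The matrix $\alpha_m$ is good by Lemma \ref{model}. Indeed, a map of torsors is an isomorphism, so for $\ell\geq m$ the extension in that lemma is obtained by base change from the one for $\ell=m$. We may then pass to the limit mod $p$.

\step{2} Expanding in topological bases, one factor at a time, gives $\cO^{\ell}(\alpha\oplus\alpha')=\cO^{\ell}(\alpha)\hot\cO^{\ell}(\alpha')$. Hence
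$$\cO(\alpha\oplus\alpha')/p=\cO(\alpha)/p\otimes_k\cO(\alpha')/p.$$
The objects $\bX$, $Q$ and $\Gamma$ commute with direct sums. So a direct sum of good matrices is good. Moreover, if $\alpha\oplus 0_t$ is good then so is $\alpha$, since being Galois mod $p$ descends along the faithfully flat map that adjoins polynomial variables.

\step{3} Since $k$ is algebraically closed, the hypothesis implies that $C(\alpha)=R\otimes_{\bZ_p}C(\alpha)^{\phi=1}$, with $C(\alpha)^{\phi=1}$ finitely generated over $\bZ_p$ \cite[A.1.2]{Fon}. So $C(\alpha)\simeq C(\alpha')$, where $\alpha'$ is a direct sum of matrices of the forms $\phi-1$ and $\alpha_m$. Say $\alpha'$ has $a'$ columns.

We compare the two presentations by Fitting's argument. The two sets of generators together give a surjection $\Lambda^{1\times(a+a')}\ra C(\alpha)$. Expressing each set in terms of the other, we see that its kernel is the row span of $M=(\alpha\oplus I_{a'})P$ and also of $M'=(I_a\oplus\alpha')P'$, for suitable invertible $P,P'$. Invertible row operations transform $\binom{M}{0}$ into $\binom{M}{M'}$ and then into $\binom{0}{M'}$. So, for suitable $t$ and $t'$, the matrices $\alpha\oplus I_{a'}\oplus 0_t$ and $I_a\oplus\alpha'\oplus 0_{t'}$ differ by invertible factors. The second is good by Steps 1 and 2. An identity summand changes none of $\cO$, $\bX$, $Q$. So $\alpha\oplus 0_t$ is good, and hence so is $\alpha$. \qed

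\section{Proof of Theorem \ref{functions}}

{\it Proof of assertion 1}. The homomorphism $J^n(A^{\natural})\ra J^n(A)$ is smooth and surjective with kernel $J^n(V)$. By Lemma \ref{kunneth} and Remark \ref{facts}, 5), $\cO^n(A)$ consists of the elements of $\cO^n(A^{\natural})$ that are invariant under translation by $V\subset A^{\natural}(R)$. By Proposition \ref{exact} each element of $\cO^n(A^{\natural})$ is $F\circ\Psi$ for a unique $F\in\cO^{n-1}(D)$. By Lemma \ref{points} and \eqref{psiexp}, $\Psi$ is surjective and restricts to $u-1$ on $V$. So $F\circ\Psi$ is $V$-invariant if and only if $F$ is $(u-1)V$-invariant. \qed

\medskip

{\it Proof of assertion 2}. By Remark \ref{facts}, 3), Proposition \ref{polynomial} applies to $J^n(A)$. It remains to compute the rank of $\bX^n(A)$. By assertion 1 this is the module of $\delta$-characters of $D$ of order $\leq n-1$ that kill $(u-1)V$. By the first paragraph of section 4, it is the annihilator of the image of the $R$-linear map
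$$\bigoplus_{i=0}^nV^{\phi^i}\ra\bigoplus_{i=0}^{n-1}D^{\phi^i},\qquad(v_i)\mapsto(p^{-1}\bv v_{i+1}-v_i).$$
After tensoring with $K$, projection to $v_0$ identifies the kernel of this map with $V_K\cap uV_K\cap\dots\cap u^nV_K$. If this space has dimension $\kappa$, the annihilator has rank $2gn-((n+1)g-\kappa)=(n-1)g+\kappa$. \qed

\medskip

{\it Proof of assertions 3 and 4}.

\step{1} Choose bases of $V$ and $D$. Then $u-1:V\ra D$ has matrix $\alpha=U\phi-\iota$, where $U$ and $\iota$ are $2g\times g$ matrices over $R$. By assertion 1, $\cO^{\infty}(A)\h=\cO(\alpha)$ and $\bX^{\infty}(A)=\bX(\alpha)$.

Now $V$ is a direct summand both of $D$ and of $V+pD$. So $V$ and $u(V)$ are direct summands of $D$, and $\iota$ and $U$ have left inverses $\iota'$ and $U'$ over $R$. The relations given by the rows of $U'\alpha=\phi-U'\iota$ show that $C(\alpha)$ is generated over $R$ by its $g$ standard generators. The relations given by $\iota'\alpha=\iota'U\phi-1$ show that $\phi$ is surjective on $C(\alpha)$. As $C(\alpha)$ is a Noetherian $R$-module, $\phi$ is bijective on it. So Proposition \ref{galois} applies. Also $C(\alpha)[1/p]$ is a torsion $K[\phi]$-module, so the free module $\bX(\alpha)$ has rank $2g-g=g$.

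\step{2} By Lemma \ref{points}, $\Psi$ induces a surjection $A(R)=A^{\natural}(R)/V\ra Q(\alpha)$. Its kernel $N$ is the image of $\Ker\Psi$, so it is $p$-divisible. Therefore $A(R)[p^{\infty}]\ra\Gamma(\alpha)$ is surjective and its kernel $N[p^{\infty}]$ is divisible. Since $\Gamma(\alpha)$ is finite, this kernel is the maximal divisible subgroup. So $\Gamma(\alpha)=\Gamma(A)$, compatibly with translations. This proves assertion 3.

\step{3} The group $Q(\alpha)/\Gamma(\alpha)$ embeds in $R^g$ and $\Gamma(\alpha)$ is a finite $p$-group. So $\bigcap_ip^iQ(\alpha)=0$, and hence $N=\bigcap_ip^iA(R)$. All $\delta$-functions are $N$-invariant by assertion 1. Conversely, suppose that all $\delta$-functions agree at $x$ and $x'$. Then the $\psi_j$ vanish at $x-x'$, so the image $\gamma$ of $x-x'$ in $Q(\alpha)$ lies in $\Gamma(\alpha)$. Moreover $\gamma$ fixes the point of $\Spf\cO(\alpha)$ given by evaluation at $x$. The group of a Galois extension acts freely on points, so $\gamma=0$ and $x-x'\in N$. \qed

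\medskip

{\it Proof of Corollary \ref{elliptic}, assertion 1}. Let $V=Re$. By \cite[Proposition 7.15]{book}, an elliptic curve with no lift of Frobenius has $\bX^1(E)=0$. So $u(e)\notin V$, by assertion 2 of the theorem. Write $u(e)=ae+p^{\mu}f$, where $e,f$ is a basis of $D$. We can arrange that $a=1$. If $\mu=0$, replace $f$ by $u(e)-e$. If $\mu>0$ then $a$ is a unit, and we replace $e,f$ by $be,\phi(b)f$, where $b$ is a unit with $\phi(b)a=b$. Then
$$(u-1)(ve)=(\phi(v)-v)\,u(e)+p^{\mu}v\,f,$$
so in the basis $u(e),f$ the matrix of $u-1$ is $\alpha_{\mu}$. By Lemma \ref{model}, $\beta\circ\Psi$ is a basis of $\bX^2(E)$. Multiplying $\psi$ by a unit does not change $R[\psi,\dots,\delta^{n-2}\psi]\h$. So the same lemma, with $\ell=n-1$, gives the assertion with $\mu$ in place of $m$.

Finally $p^{\mu}$ is the order of $\Gamma(E)$. The group $E(R)[p^{\infty}]$ embeds in $E(k)$ by Remark \ref{facts}, 8), so it is zero in the supersingular case. In the ordinary case Serre--Tate theory \cite{Katz} shows that a point of order $p^i$ in $E(k)$ lifts to a point of order $p^i$ in $E(R)$ exactly when $q\in(1+pR)^{p^i}=1+p^{i+1}R$. So $E(R)[p^{\infty}]$ has order $p^m$ in both cases, and $\mu=m$. \qed

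\begin{remark}\label{AS}
Assume $m\geq 1$. In $\cO^1(\Ga^2)$ we have $\beta\equiv y^p-y$ mod $p$. By Hensel's lemma there is a unique $h$ in this ring with $h\equiv y$ mod $p$ and $h^p-h=\beta$. By uniqueness $h$ is invariant under $\alpha_m(R)$. The domain $\cO^1(\alpha_m)/p$ is finite of degree $p$ over $k[y^p-y]$ and contains $k[y]$, so it equals $k[y]$. Hence $\cO(J^2(E))=R[h]\h$.
\end{remark}

\section{Proof of Theorem \ref{lifts}}

We prove the theorem for every smooth group $G$ in the sense of section 2. Let $B$ be the largest abelian subvariety of $\ov{G}$. Because $k$ is algebraic over a finite field, the group $\ov{G}/B$ is affine; cf. \cite{Arima} or \cite[\S 5.5]{Brion}.

For an ordinary abelian variety $C$ over $k$, let $\wt{C}$ be its canonical lift. Let $\Phi_C:\wt{C}\ra\wt{C}^{\phi}$ be the homomorphism lifting $\Fr$, and let $\sigma:\wt{C}\ra J^n(\wt{C})$ be the homomorphic sections that it defines. We say that $G$ is {\it canonical modulo $p^s$} if $B$ is ordinary and $B\subset\ov{G}$ lifts to a morphism $\wt{B}_s\ra G_s$.

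For finite $s$, a morphism from an abelian scheme over $R/p^sR$ to $G_s$ that is constant mod $p$ factors through an affine open set, so it is constant. Any lift $\wt{C}_s\ra G_s$ of a homomorphism $C\ra\ov{G}$ can be translated so as to preserve the origin; we then call it {\it normalized}. It follows that a normalized lift is unique and is a homomorphism. In particular a lift exists for $s=\infty$ if it exists for all finite $s$.

\begin{lemma}\label{descent}
Let $C$ be an ordinary abelian variety and $h:C\ra\ov{G}$ a homomorphism. If $\Fr\circ h$ lifts to $\wt{C}_s\ra G^{\phi}_s$ then $h$ lifts to $\wt{C}_s\ra G_s$.
\end{lemma}

{\it Proof}. Suppose $f$ is a normalized lift of $h$ modulo $p^i$, with $i<s$. Let $o\in H^1(C,\cO)\otimes\Lie\ov{G}$ be the obstruction to lifting $f$ modulo $p^{i+1}$. The normalized lift of $\Fr\circ h=h^{(p)}\circ\Fr$ modulo $p^i$ is $f^{\phi}\circ\Phi_C$, and its obstruction is $\Fr^*(o^{(p)})$. This vanishes, by the hypothesis and the uniqueness of normalized lifts. Since $C$ is ordinary, $\Fr^*:H^1(C^{(p)},\cO)\ra H^1(C,\cO)$ is injective. So $o=0$. \qed

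\begin{proposition}\label{criterion}
Let $2\leq s\leq\infty$. A smooth group $G$ has a lift of Frobenius modulo $p^s$ if and only if it is canonical modulo $p^s$.
\end{proposition}

{\it Proof}. Let $\Phi$ be a lift of Frobenius modulo $p^s$. We see that $B$ is ordinary by the usual argument with the Cartier operator; cf. \cite{MS}. The operator $p^{-1}\Phi^*$ sends each global $1$-form $\omega$ on $\ov{G}^{(p)}$ to a closed global $1$-form on $\ov{G}$ whose image under the Cartier operator is $\omega$. Take $\omega$ left invariant and restrict to $B$. It follows that the Cartier operator $H^0(B,\Omega^1)\ra H^0(B^{(p)},\Omega^1)$ is surjective, so $B$ is ordinary.

Suppose the inclusion $h:B\ra\ov{G}$ has been lifted modulo $p^i$, with $i<s$. Lift it further modulo $p^{i+1}$, locally on $B$. Since $d\Phi\equiv 0$ mod $p$, the compositions of the local lifts with $\Phi$ agree on overlaps. So $\Fr\circ h$ lifts modulo $p^{i+1}$, and by Lemma \ref{descent} so does $h$. Thus $G$ is canonical modulo $p^s$.

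Conversely, let $f:\wt{B}_s\ra G_s$ be the normalized lift of the inclusion. By Remark \ref{facts}, 6), we get a homomorphism $J^1(f)\circ\sigma:\wt{B}_{s-1}\ra J^1(G)_{s-1}$ lying over $f$. Both are closed immersions, because they are so mod $p$. For finite $i\leq s-1$ the quotients
$$Y_i=G_i/\wt{B}_i,\qquad Y_i'=J^1(G)_i/\wt{B}_i$$
exist as smooth schemes over the Artinian ring $R/p^iR$, compatibly with reduction \cite[Exp. VI$_A$, 3.2]{SGA}. The pull-back of $Y_i'\ra Y_i$ to $G_i$ is $J^1(G)_i\ra G_i$. So $Y_i'\ra Y_i$ is smooth, and for $i=1$ it is a torsor under a vector group. Now $Y_1=\ov{G}/B$ is affine, hence so is every $Y_i$. Therefore $Y_1'\ra Y_1$ has a section, and this lifts successively to sections of all the $Y_i'\ra Y_i$. Pulling back gives a section of $J^1(G)_{s-1}\ra G_{s-1}$. We conclude by Remark \ref{facts}, 7). \qed

\medskip

Proposition \ref{criterion} gives the equivalence of 2) and 3) in Theorem \ref{lifts}. Applied to $J^n(G)$, it reduces the rest of the theorem to the following claim: $J^n(G)$ is canonical modulo $p^s$ if and only if $G$ is canonical modulo $p^{n+s}$.

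\step{1} Let $B(i)$ be the largest abelian subvariety of $\ov{J^i(G)}$. The quotient of $\ov{G}$ by the image of $B(i)$ is a quotient of the affine group $\ov{J^i(G)}/B(i)$, so that image is $B$. The kernel $I(i)$ of $B(i)\ra B$ is unipotent by Remark \ref{facts}, 3), hence finite. So all the maps $B(i+1)\ra B(i)$ are isogenies.

\step{2} Assume $G$ is canonical modulo $p^{n+s}$, and let $f:\wt{B}_{n+s}\ra G_{n+s}$ be the normalized lift. The reduction mod $p$ of $J^n(f)\circ\sigma:\wt{B}_s\ra J^n(G)_s$ is a section of the isogeny $B(n)\ra B$, hence an isomorphism onto $B(n)$. So $J^n(G)$ is canonical modulo $p^s$.

\step{3} Assume now that $J^n(G)$ is canonical modulo $p^s$. Then $C=B(n)$ is ordinary. Let $h:C\ra\ov{G}$ be the projection. By Remark \ref{facts}, 7), $\Fr^n\circ h$ lifts to $\wt{C}_{n+s}\ra G^{\phi^n}_{n+s}$. Applying Lemma \ref{descent} $n$ times, we get a normalized lift $f:\wt{C}_{n+s}\ra G_{n+s}$ of $h$. It remains to show that $h$ is an isomorphism onto $B$.

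Since $s\geq 2$, the morphism $J^{n+1}(f)$ is defined mod $p$. So $J^{n+1}(f)\circ\sigma$ gives a homomorphism $C\ra B(n+1)$ lying over $h$. Its composition with $B(n+1)\ra B(n)=C$ differs from the identity by a homomorphism into the finite group $I(n)$, so it is the identity. Hence the isogeny $B(n+1)\ra B(n)$ is an isomorphism.

\step{4} The group $I(n+1)$ is a finite unipotent subgroup of an ordinary abelian variety, so it is an \'etale $p$-group. Suppose it is not trivial. Then it has a point $x$ of order $p$, and
$$x\in\Ker\big(G(R/p^{n+2}R)\ra G(k)\big).$$
In coordinates $T$ at the origin of $G$, the $p$-th power map has the form
$$pT+\binom{p}{2}\cdot(\text{terms of degree }2)+(\text{terms of degree}\geq 3).$$
Since $p$ is odd, if $x$ is trivial modulo $p^i$ but not modulo $p^{i+1}$, with $1\leq i\leq n$, then $x^p$ is not trivial modulo $p^{i+2}$. So $x$ is trivial modulo $p^{n+1}$. This means that $x$ is in the kernel of $B(n+1)\ra B(n)$, contrary to Step 3. Hence $I(n+1)$ and $I(n)$ are trivial, and $h$ is an isomorphism onto $B$. This proves Theorem \ref{lifts}. \qed

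\medskip

{\it Proof of Corollary \ref{elliptic}, assertion 2}. By Serre--Tate theory, $E$ is canonical modulo $p^{n+s}$ if and only if it has ordinary reduction and $q\equiv 1$ mod $p^{n+s}$. Since $n+s\geq 2$, this is equivalent to $n+s\leq m+1$. \qed

\begin{remark}\label{two}
The proof of Proposition \ref{criterion} works for $p=2$, and it yields a counterexample to Theorem \ref{lifts} at that prime. Let $p=2$ and let $E$ have ordinary reduction and $q=-1$. Then $E$ has no lift of Frobenius modulo $4$. The quotient $E/\mu_2$ has parameter $q^2=1$, so it is a canonical lift $\wt{C}$, and the dual isogeny $f:\wt{C}\ra E$ is \'etale of degree $2$. For $n\geq 1$ consider $J^n(f)\circ\sigma:\wt{C}\ra J^n(E)$. Its reduction mod $2$ has trivial kernel, for otherwise it would factor through $\ov{E}$ and give a section of $\ov{J^1(E)}\ra\ov{E}$. So $J^n(E)$ is canonical modulo $2^{\infty}$. Thus every $J^n(E)$ with $n\geq 1$ has a lift of Frobenius, although $E$ has none.
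\end{remark}

\end{document}
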